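\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\Wcl}{W_{\mathrm{cl}}}

\begin{document}

\title{Stress tensor for extreme 4D Reissner-Nordstr\"om black holes:\\
regularity at all times and a quantum Aretakis charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized stress tensor of a massless minimally coupled scalar
field on a four-dimensional extremal Reissner-Nordstr\"om black hole formed by
smooth spherical collapse, keeping all multipoles and all backscattering. We
prove that it stays bounded on and near the horizon for all advanced times $v$.
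We also prove that the Boulware stress tensor is finite on the horizon, for
which only numerical evidence was available. At late times the two tensors
differ only in a layer of width $M^2/v$, whose amplitude is a conserved quantum
Aretakis charge. This charge is nonzero for a dense set of collapse geometries,
and the transverse gradient of the stress tensor then grows linearly along the
horizon.
\end{abstract}

\maketitle

An extremal Reissner-Nordstr\"om (RN) black hole has zero temperature and is a
candidate final state for the evaporation of a charged hole. Whether it can
play this role in semiclassical gravity depends on the quantum stress tensor at
its degenerate horizon. In the 2D Polyakov theory the static (Boulware) stress
tensor diverges there \cite{Trivedi}. Balbinot \emph{et al.} \cite{BFFFN} found
that transient radiation cancels the divergence when the hole is formed by a
null shell. Fagnocchi and Farese \cite{FF} extended the cancellation to a
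timelike shell and to the dilaton-coupled field that describes the s-wave of a
4D scalar, using a local transformation law in place of the exact modes. These
results hold at fixed advanced time $v$, where finiteness also follows, in four
dimensions, from the propagation of the Hadamard condition \cite{FSW}. They
give no bound as $v\to\infty$.

In four dimensions even the static problem has remained open. Analytic
approximations diverge on the horizon \cite{FZ}, while numerical computations
\cite{AHL,ABOPT} indicate a finite result; see \cite{BF,shells} for the recent
status. Balbinot, Fabbri, Farese and Parentani \cite{BFFP} noted that the static
and transient parts must be either both singular, as in 2D, or both regular,
and they judged the second alternative unlikely.

Here we prove that the second alternative holds for the full 4D field, and we
find the late-time stress tensor uniformly up to the horizon. The results are
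Eqs.~(\ref{boulware}), (\ref{main}) and (\ref{growth}). We first determine the
correlation of the field with the conserved horizon charge of Aretakis
\cite{Aretakis}. This allows us to remove from the two-point function the only
part that fails to decay. We control the remainder by classical estimates in
each argument, a strategy used for Cauchy horizons by Hollands, Wald and Zahn
\cite{HWZ}. Finally we identify the limiting state. We set $\hbar=c=G=1$.

Let us consider a real scalar field with action
\be
S=-\frac12\int d^4x\,\sqrt{-g}\,(\nabla\vp)^2 ,
\ee
in a Hadamard state with two-point function $W(x,x')$. Primes will always refer
to the second point. The wave front set of $W$ consists of elements
$(x,k;x',-k')$ with $k,k'$ nonzero, null and future directed \cite{Radz}, in
the convention where $e^{-i\omega t}$, $\omega>0$, has future-directed $k$. We
call a distribution \emph{one-sided} if every covector in its wave front set
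(the first covector, for a function of two points) is nonzero and future
directed. For every compactly supported distribution $h$, $W(\cdot,h)$ is
defined and one-sided (\cite{Horm}, Theorem 8.2.13). For real $h$ the
commutation relations give
\be\label{ccr}
2\,\mathrm{Im}\,W(\cdot,h)=(G_{\rm ret}-G_{\rm adv})h ,\qquad
\Box G_{\rm ret}=\Box G_{\rm adv}=1 .
\ee
The wave front set of a real distribution is symmetric under $k\to-k$. This
gives the standard fact that \emph{a real one-sided distribution is smooth}.

For a smooth symmetric function $F(x,x')$ write
\be
T_{\mu\nu}[F]=\Big(\pa_\mu\pa'_\nu-\tfrac12 g_{\mu\nu}g^{\alpha\beta}
\pa_\alpha\pa'_\beta\Big)F\Big|_{x'=x}.
\ee
Suppose that $\xi$ is a Killing vector in a causally convex open region. There
the commutator is invariant under $\xi$, and so are the local subtraction terms
that define $\langle T_{\mu\nu}\rangle$ \cite{Wald}. Hence $(\xi+\xi')W$ is
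real and one-sided. It is therefore a smooth symmetric bisolution, and
\be\label{K}
K\equiv(\xi+\xi')W,\qquad
\mathcal{L}_\xi\langle T_{\mu\nu}\rangle=T_{\mu\nu}[K].
\ee

We apply this to the extremal RN metric
\be\label{metric}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=\Big(1-\frac Mr\Big)^2 ,
\ee
with $\xi=\pa_v$. Tensor components refer to these coordinates, which are
regular on the future horizon. Outside the horizon $v=t+r_*$ and $u=t-r_*$,
with $dr_*=dr/f$. We use the null vectors
\be
L=\pa_v+\tfrac12 f\pa_r=\tfrac12(\pa_t+\pa_{r_*}),\qquad
\Lb=-\tfrac12 f\pa_r=\tfrac12(\pa_t-\pa_{r_*}).
\ee
A subscript $r$ on a scalar denotes $\pa_r$. For $\psi=r\vp$ the wave equation
is
\be\label{wave}
2L\psi_r+f_r\psi_r=Q\psi,\quad\mbox{or}\quad 4L\Lb\psi=-fQ\psi,\qquad
Q=\frac{f_r}{r}-\frac{\Delta}{r^2},
\ee
where $\Delta$ is the Laplacian of the unit sphere. The $\ell=0$ sector is the
dilaton-coupled theory of \cite{FF}. Evaluating (\ref{wave}) at $r=M$ shows
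that the Aretakis charge
\be
H[\vp]=\frac1{4\pi}\int\psi_r\big|_{r=M}\,d\Omega
\ee
does not depend on $v$.

By a \emph{collapse} we mean a smooth, spherically symmetric, globally
hyperbolic spacetime with radial null coordinates $(U,v)$ increasing to the
future. Outside a world tube its metric is (\ref{metric}), with the horizon at
$U=0$. Inside the tube the metric is arbitrary, subject to three conditions:
\begin{itemize}
\item[(i)] Until slightly after $t=0$ the spacetime is that of a static star
with a regular center, and $\{t=0\}\simeq\mathbb{R}^3$ is a Cauchy surface.
\item[(ii)] The tube never extends beyond some radius $R_s$.
\item[(iii)] For some $v_0$ and $U_0>0$, the region $\cU=\{v>v_0,\ U<U_0\}$
lies outside the tube.
\end{itemize}
A smoothed version of the timelike shell of \cite{FF} is an example. The region
$\cU$ is causally convex and contains the late horizon in its interior, so
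(\ref{K}) holds across the horizon.

From now on $W$ belongs to the state $|\inn\rangle$, which is the ground state
of the star for $t\le0$. This state is Hadamard \cite{FNW,FSW}. Let $W_\star$
be the ground state two-point function of the same star kept static forever. By
causality $W=W_\star$, and so $K=0$, when both points lie in
\be
\cF=\{r\ge R_s,\ u\le u_0\},\qquad u_0=-r_*(R_s).
\ee

We begin with the correlation between the field and $H$. On spherically
symmetric functions
\be\label{swave}
r^2\Box\vp=2r\,\pa_v\pa_r(r\vp)+\pa_r\big(r^2f\,\pa_r\vp\big),\qquad
r^2f=(r-M)^2 .
\ee
Thus $\delta(r-M)$ and $(r-M+i0)^{-1}$ are exact solutions across the horizon.
Let $\zeta(v)$ rise smoothly from $0$ to $1$ within a compact interval of
$v>v_0$, and put $h=\Box[\zeta\,\delta(r-M)]$. This distribution has compact
support in $\cU$. Integration by parts in (\ref{swave}) gives
\be\label{hH}
\int d^4x\,\sqrt{-g}\;h\,\vp=-8\pi M\,H[\vp]
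\ee
for every smooth solution. The correlation we want is therefore
\be
W_H=-\frac{W(\cdot,h)}{8\pi M}.
\ee
It does not depend on $\zeta$, since two choices of $h$ differ by $\Box$ of a
compactly supported distribution.

In $\cU$ the retarded and advanced solutions with source $h$ are
$\zeta\,\delta(r-M)$ and $(\zeta-1)\,\delta(r-M)$. By (\ref{ccr}),
$\mathrm{Im}\,W_H=-\delta(r-M)/16\pi M$. On the other hand,
\be
\frac1{r-M+i0}=-i\int_0^\infty e^{i\kappa(r-M)}d\kappa
\ee
has imaginary part $-\pi\delta(r-M)$. It is one-sided, because
$\nabla r=\pa_v$ is future directed on the horizon. If we define $\chi$ by
\be\label{key}
W_H=\frac1{16\pi^2M}\,\frac1{r-M+i0}+\chi ,
\ee
then $\chi$ is real and one-sided. So \emph{$\chi$ is a smooth spherically
symmetric solution throughout $\cU$}, and it has a conserved charge of its own,
\be\label{A}
\cA\equiv H[\chi]=\lim_{r\to M^+}\Big[\pa_r(rW_H)+\frac1{16\pi^2(r-M)^2}\Big].
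\ee
This is the point-split expectation value of $H^2$. We call it the quantum
Aretakis charge.

Next, $K(\cdot,h)=\xi W(\cdot,h)-W(\cdot,\xi h)$. The last term vanishes,
because $\xi h$ is $\Box$ of a compactly supported distribution. The pole in
(\ref{key}) is static, so the charge of $K$ in its second argument is
\be\label{HK}
H'[K]=\xi\chi .
\ee
Choose a real, smooth, spherically symmetric solution $\chi_0$ with
$H[\chi_0]=1$ and with data supported near the horizon on the surface $\Sigma$
introduced below. Define
\be\label{split}
\Wcl=\chi\otimes\chi_0+\chi_0\otimes\chi-\cA\,\chi_0\otimes\chi_0,\qquad
K^0=K-(\xi+\xi')\Wcl .
\ee
Since $H[\xi\vp]=0$ for every solution, we have
$H'[(\xi+\xi')\Wcl]=\xi\chi+\cA\,\xi\chi_0-\cA\,\xi\chi_0=\xi\chi$. By
(\ref{HK}) and symmetry,
\be\label{nocharge}
H[K^0]=H'[K^0]=0 .
\ee

To exploit (\ref{nocharge}) we need decay estimates for classical solutions.
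Fix a spherically symmetric spacelike hypersurface in $\cU$ that starts on the
horizon and coincides at large $r$ with a slice $t=\mathrm{const}>0$. Let $S$
be its portion $M\le r\le R_0$, with $R_0$ large. Continue $S$ by the outgoing
cone $N=\{u=u_1,\ r\ge R_0\}$, and set $\Sigma=S\cup N$. Increasing $R_0$ makes
$u_1$ as negative as we wish. Let $\Sigma_\tau$ and $S_\tau$ be the translates
along $\xi$ by $\tau\ge0$. With $\Gamma$ standing for $\xi$ and the rotation
generators, define
\be\label{norm}
\|\vp\|^2=\sum_{|\alpha|\le n}\Big(\int_S|\pa^\alpha\vp|^2
+\int_N r^2|L\Gamma^\alpha\psi|^2\,dv\,d\Omega\Big).
\ee
The integer $n$ is taken as large as each estimate requires. All the solutions
we use will have finite norm for every $n$.

By the Cauchy-Schwarz inequality, $|\Gamma^\alpha\psi|\le C\|\vp\|$ on $N$.
Hence (\ref{norm}) dominates the initial energies in the following estimates,
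which we take from Theorems 2, 3 and 4 of \cite{Aretakis} (for $\tau\le1$ they
reduce to energy boundedness). For every solution and every $R_1>M$,
\be\label{A1}
|\vp|\le \frac{C\|\vp\|}{\sqrt r\,(1+\tau)}\qquad
\mbox{on }\Sigma_\tau\cap\{r\ge R_1\}.
\ee
For solutions containing only multipoles $\ell\ge2$, and some $r_0>M$,
\be\label{A2}
\sup_{S_\tau}|\vp|^2+\int_{S_\tau}|\pa\vp|^2\le\frac{C\|\vp\|^2}{(1+\tau)^2},
\qquad
\sum_{k=1,2}\int_{S_\tau\cap\{r\le r_0\}}|\pa\,\pa_r^k\vp|^2\le C\|\vp\|^2 .
\ee
Apply (\ref{A1}) to $\Gamma^\alpha\vp$ and regard the wave equation as an
ordinary differential equation in $r_*$. It follows that every derivative of
$\vp$ is bounded by $C\|\vp\|/(1+\tau)$ when $r$ ranges over a compact subset
of $(M,\infty)$.

We now derive three further estimates. Put
\be
p(v,r)=\frac1M\Big[1+\frac{v(r-M)}{2M^2}\Big]^{-2}.
\ee
With implied constants proportional to $\|\vp\|$, we claim that
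\begin{align}
\vp=O(v^{-3/4}),\quad
\pa_\mu\vp&=H[\vp]\,p\,\pa_\mu r+O(v^{-3/4}) && (M\le r\le R_0),\label{C1}\\
\vp_{rr}&=-H[\vp]\,v/M^3+O(v^{1/4}) && (r=M),\label{C2}\\
L\psi&=O\big(r^{-1/4}(1+\tau)^{-3/4}\big) && (r\ge R_0,\ \tau=u-u_1\ge0).
\label{C3}
\end{align}
This classical behavior is known, with sharper rates for more rapidly decaying
data \cite{LMRT,AAG}. We give a derivation because we need it for the norm
(\ref{norm}), which admits the slow spatial decay of vacuum correlations. In
the derivation we set $M=1$ and $\rho=r-1$.

In (\ref{C1}) it suffices to treat $\vp$ and $\vp_r$ near the horizon, since
$\Gamma\vp$ is again a solution. For $\ell\ge2$, let $D=\pa_r+\sigma(r)\xi$ be
the radial derivative tangent to $S_\tau$. Apply (\ref{A2}) to $\vp$ and
$\xi\vp$. On $S_\tau\cap\{r\le r_0\}$ it bounds the $L^2$ norm of $\vp_r$ by
$C\|\vp\|/(1+\tau)$, and that of $D^2\vp_r$ by $C\|\vp\|$. The one-dimensional
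inequality
\be
\sup|F|\le C\big(\|F\|_{L^2}^{3/4}\|D^2F\|_{L^2}^{1/4}+\|F\|_{L^2}\big),
\ee
together with commutation with rotations and the Sobolev inequality on the
sphere, gives $\vp_r=O(v^{-3/4})$.

For $\ell=0$ set $Z=\psi_r$ and $Y=|\psi|$. For $\ell=1$ set
$Z=\psi_{rr}+\psi_r$ and $Y=|\psi|+|\psi_r|$. In the latter case
Eq.~(\ref{wave}) and its radial derivative give
\be
2LZ+2f_rZ=(Q-f_{rr}+f_r)\psi_r+(Q+Q_r)\psi .
\ee
Both coefficients on the right vanish at $r=1$, where $Q=f_{rr}=2$ and
$Q_r=-2$. For $\ell=0$, $Q$ itself vanishes there. In both cases, therefore,
\be\label{transport}
\big|L(f^{\ell+1}Z)\big|\le C f^{\ell+1}\rho\,Y\qquad(0\le\rho\le1).
\ee
Shift $v$ so that $v=1$ on $S$ at $\rho=1$. This changes $p$ by $O(1/v)$. Local
energy estimates bound $Z$ and $Z_r$ by $C\|\vp\|$ on the segment $v=1$,
$0\le\rho\le1$. The outgoing ray through $(v,\rho)$ has, at an earlier advanced
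time $s$, the position $\rho_s$ given by
\be\label{ray}
\frac1{\rho_s}=\frac1\rho+\int_s^v\frac{d\tilde s}{2(1+\rho_{\tilde s})^2}.
\ee
So $\rho_s$ is comparable to $\rho/[1+\rho(v-s)]$. Let $m(V)$ be the supremum
of $v^{3/4}Y$ over $1\le v\le V$ and $0\le\rho\le1$. Integrating
(\ref{transport}) along the ray, we find for $v\le V$
\be\label{Z}
\Big|Z(v,\rho)-\Big(\frac{f(\rho_1)}{f(\rho)}\Big)^{\ell+1}Z(1,\rho_1)\Big|
\le C\,m(V)\int_1^v\frac{\rho\,s^{-3/4}\,ds}{[1+\rho(v-s)]^3}
\le C\,m(V)\,v^{-3/4}.
\ee
The last step holds because the kernel $\rho/[1+\rho(v-s)]^3$ has bounded
integral and is at most $C/v$ for $s<v/2$.

The term containing $Z(1,\rho_1)$ is at most $C\|\vp\|(1+\rho v)^{-2}$, and its
integral over $\rho$ is at most $C\|\vp\|/v$. For $\rho\ge\delta$ we already
know that $Y\le C_\delta\|\vp\|/v$. For $\rho\le\delta$, radial integration
gives
\be
Y(v,\rho)\le C\,Y(v,\delta)+C\int_0^\delta|Z|\,d\rho ,
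\ee
where for $\ell=1$ we used $\pa_r(e^r\psi_r)=e^rZ$. Hence
$m(V)\le C_\delta\|\vp\|+C\delta\,m(V)$, with $C$ independent of $\delta$ and
$V$. Taking $\delta$ small yields $m(V)\le C\|\vp\|$. This proves (\ref{C1})
for $\ell=1$, and its first part for $\ell=0$.

For the second part, note that $Z(1,\rho_1)=H[\vp]+O(\rho_1)$ when $\ell=0$,
and that $\rho_1\le C/v$. Equation (\ref{ray}) gives
$\rho/\rho_1=(1+\rho v/2)(1+O(\rho))$, so $f(\rho_1)/f(\rho)=p+O(1/v)$.
Inserting this in (\ref{Z}) completes the proof of (\ref{C1}).

On the horizon, the radial derivative of (\ref{wave}) reads
\be
2\pa_v\psi_{rr}=-(2+\Delta)\psi_r+(2+2\Delta)\psi=-2H[\vp]+O(v^{-3/4}),
\ee
where (\ref{C1}) was applied to $\vp$ and $\Delta\vp$. Integration gives
(\ref{C2}).

For (\ref{C3}), the identity $L^2\psi=L\xi\psi+fQ\psi/4$ shows that $rL\psi$
and its derivative along $N$ are square integrable, also after applying
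rotations. So $|L\psi|\le C\|\vp\|/r$ on $N$. We integrate
$\Lb L\psi=-fQ\psi/4$ along an ingoing ray from $N$ and use (\ref{A1}):
\be
|L\psi|\le C\|\vp\|\Big[\frac1{r+\tau}
+\int_0^\tau\frac{ds}{(r+\tau-s)^{3/2}(1+s)}\Big].
\ee
Splitting the integral at $s=\tau/2$ gives (\ref{C3}).

We must check that these estimates apply to $\chi$ and to $K$. The continuation
of $W_\star$ to imaginary time is the Green function $G_E$ of a uniformly
elliptic divergence-form operator on $\mathbb{R}^4$. It obeys
$0<G_E\le Cd^{-2}$, where $d$ is the Cartesian distance between the points
\cite{LSW}. The $k$-th derivatives of the coefficients are $O(r^{-k})$, so
interior elliptic estimates on rescaled balls give
\begin{align}
|\pa^\alpha\pa'^\beta G_E|&\le C\,r'^{\,-2-|\beta|}
&&\mbox{($x$ in a fixed ball, $x'$ outside a larger one)},\label{E1}\\
|\pa^\alpha\pa'^\beta G_E|&\le C\,d^{-2-|\alpha|-|\beta|}
&&\mbox{($r=r'$ large, $d\le3r$)}.\label{E2}
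\end{align}
At distinct points of $t=0$, the derivatives of $W$ equal those of $G_E$ up to
powers of $i$. They too obey (\ref{E1}).

We carry this information to $N$ with the weighted multiplier of Dafermos and
Rodnianski \cite{DR}. Multiply the second form of (\ref{wave}) by
$r^2L\psi/2f$. After integration over the sphere one has
\be
\Lb\Big[\frac{r^2}f(L\psi)^2\Big]
+\frac14L\big[|\nabla_\Omega\psi|^2+rf_r\psi^2\big]
+\frac f2\Big(\frac{r^2}f\Big)_{\!r}(L\psi)^2-\frac f8(rf_r)_r\,\psi^2=0 .
\ee
For $r>2M$ both brackets and the last two terms are nonnegative. Integrating
over $\{t\ge0,\ u\le u_1,\ v\le V\}$ and letting $V\to\infty$, we obtain
\be\label{rp}
\int_Nr^2|L\psi|^2dv\,d\Omega\le C\int_{t=0,\ r_*\ge-u_1}
\Big(r^2|L\psi|^2+|\nabla_\Omega\psi|^2+\frac{|\psi|^2}r\Big)dr\,d\Omega .
\ee
Data that decay as in (\ref{E1}) have $\Gamma^\alpha\psi=O(r^{-1})$ and
$L\Gamma^\alpha\psi=O(r^{-2})$. The right side is then finite for every
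$\Gamma^\alpha\psi$.

The causal past of a compact neighborhood of $S\setminus\cF$ meets $t=0$ in a
ball that does not depend on $R_0$. Take $R_0$ so large that $N\subset\cF$ and
that $\{r_*\ge-u_1\}$ lies at a positive distance from this ball. We use
(\ref{E1}) and (\ref{rp}) in the second argument of $W$, and local energy
estimates in the first. The result is
\be\label{mixed}
\sup_x\int_Nr'^2\big|\pa^\alpha L'\Gamma'^\beta(r'W)\big|^2dv'd\Omega'<\infty
\ee
for all $\alpha,\beta$, with $x$ ranging over that neighborhood.

Choose $\zeta$ so that $h$ is supported in the same neighborhood. Then
(\ref{key}), (\ref{mixed}) and $L[r/(r-M)]=O(r^{-2})$ show that
$\|\chi\|<\infty$. Next define the double norm of a bisolution by applying the
sums and integrals of (\ref{norm}) in both arguments. The function $K$ is
smooth on $S\times S$ and vanishes on $\cF\times\cF$. The remaining pairs of
points of $\Sigma$ are covered by (\ref{mixed}) and symmetry. So $K$ has finite
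double norm, and hence so has $K^0$.

Suppose that two of the pointwise quantities estimated above satisfy
$|\Lambda_i\vp|\le c_i\|\vp\|$, $i=1,2$. Apply the second bound to the solution
obtained by acting with $\Lambda_1$ on the first argument of a bisolution, and
then apply the first bound under the integrals in its norm. This bounds
$\Lambda_1\Lambda_2'$ of the bisolution by $c_1c_2$ times its double norm. By
(\ref{nocharge}), for $K^0$ we may use the bounds valid for solutions with
$H=0$. Thus
\be\label{Kdecay}
|\pa_\mu\pa'_\nu K^0|\le C(vv')^{-3/4}\quad(M\le r,r'\le R_0),\qquad
|\pa_r^2\pa_{r'}K^0|\le Cv^{1/4}v'^{\,-3/4}\quad(r=r'=M).
\ee

Now consider
\be\label{Theta}
\Theta_{\mu\nu}=\langle\inn|T_{\mu\nu}|\inn\rangle-T_{\mu\nu}[\Wcl].
\ee
This tensor is smooth up to the horizon. By (\ref{K}) and (\ref{Kdecay}),
$\pa_v\Theta_{\mu\nu}=T_{\mu\nu}[K^0]=O(v^{-3/2})$. Therefore
\be\label{Thetalim}
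\Theta_{\mu\nu}=\Theta^\infty_{\mu\nu}+O(v^{-1/2})
\ee
uniformly for $M\le r\le R_0$. The stationary limit $\Theta^\infty_{\mu\nu}$ is
continuous on this \emph{closed} interval, being a uniform limit of continuous
functions. For the subtracted term, (\ref{split}), (\ref{C1}) and
$fp^2=O(v^{-2})$ give
\be\label{Tcl}
T_{\mu\nu}[\Wcl]=\cA\,p^2\,\pa_\mu r\,\pa_\nu r+O(v^{-3/4}),
\ee
which tends to zero at each fixed $r>M$.

It remains to identify $\Theta^\infty_{\mu\nu}$. Let a subscript $s$ denote
translation of both points by $s$ along $\xi$, so that $\pa_sW_s=K_s$. On
compact subsets of the exterior, all derivatives of $K_s$ are $O(s^{-2})$. Thus
$W_s$ converges to a stationary, spherically symmetric Hadamard two-point
function $W_\infty$ on $r>M$, whose stress tensor is $\Theta^\infty_{\mu\nu}$.
We shall show that $W_\infty$ contains only strictly positive frequencies. It
is then the positive frequency part of the commutator, that is, the two-point
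function of the Boulware state $|B\rangle$.

Project $r\vp$ on one real normalized spherical harmonic, and let $w$,
$w_\star$ and $w_\infty$ be the resulting two-point functions. Stationarity and
positivity give positive measures $\nu_r^\pm$ such that, at $r'=r$,
\be
LL'w_\infty=\int e^{-i\lambda(t-t')}d\nu_r^+(\lambda),\qquad
\Lb\,\Lb'w_\infty=\int e^{-i\lambda(t-t')}d\nu_r^-(\lambda).
\ee
For $\gamma\in C_0^\infty(\mathbb{R})$ let
$\hat\gamma(\lambda)=\int\gamma(t)e^{i\lambda t}dt$. We claim that
\be\label{ends}
\limsup\int|\hat\gamma|^2d\nu_r^\pm\le
C\int_0^\infty\lambda^2\,\big|\pa_\lambda|\hat\gamma|^2\big|\,d\lambda ,
\ee
with $C$ independent of $\gamma$. Here the limit is $r\to\infty$ for $\nu^+_r$
and $r\to M$ for $\nu^-_r$.

Take first $r\to\infty$. Enlarge $R_0$ until $u_0-u_1$ exceeds the diameter of
the support of $\gamma$. Two points of equal radius $r\ge R_0$, with times in
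that support, can be translated together into the strip $u_1\le u\le u_0$,
where $W=W_\star$. Starting from there,
$W_\infty-W_\star=\int_0^\infty K_s\,ds$. Using (\ref{C3}) in both arguments of
$K$, we get
\be
|LL'(w_\infty-w_\star)|\le C_\gamma\,r^{-1/2}.
\ee
We may therefore replace $\nu_r^+$ in (\ref{ends}) by the corresponding measure
$\nu_r^\star$ of the static star, which is carried by $\lambda>0$. At an
imaginary time separation $0<\eta\le r$, the bound (\ref{E2}) gives
\be
\int e^{-\lambda\eta}d\nu_r^\star\le
C\int_0^\pi\frac{r^2\,\vartheta\,d\vartheta}{(\eta^2+r^2\vartheta^2)^2}
\le\frac C{\eta^2}.
\ee
The choice $\eta=\min(r,1/\lambda)$ yields
$\nu_r^\star([0,\lambda])\le C(\lambda^2+r^{-2})$. An integration by parts
proves (\ref{ends}) at infinity.

At the horizon we use the short-distance form of the state, as Fredenhagen and
Haag did for a nondegenerate horizon \cite{FH}. To the future of $\Sigma$,
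\be
W_\infty=W-\Wcl+\int_0^\infty K^0_s\,ds .
\ee
By (\ref{Kdecay}), $\Lb\,\Lb'(w_\infty-w)=O(f^2)$ for $r=r'\to M$ and $v,v'$ in
a fixed late interval. So it suffices to study $w$. In the null coordinates
$(U,v)$ the multipole obeys $\pa_U\pa_v\psi=\mathcal{V}\psi$, with
$\mathcal{V}$ smooth in $\cU$. Riemann's solution of this equation gives
\be
\mathrm{Im}\,w=-\tfrac18\,\mathcal{R}\,
\big[\mathrm{sgn}(U-U')+\mathrm{sgn}(v-v')\big],
\ee
where the Riemann function $\mathcal{R}(x,x')$ is real, smooth and equal to $1$
for $U=U'$. Consequently
\be\label{had2}
w=-\frac{\mathcal{R}}{4\pi}\Big\{\ln\big[0+i(U-U')\big]
+\ln\big[0+i(v-v')\big]\Big\}+\mbox{smooth},
\ee
because the remainder is real and one-sided.

On the curve $r=M+\epsilon$ we have $\Lb=\dot U\pa_U$, where $\dot U=-fU_r/2$
is also the derivative of $U$ along the curve with respect to $v$. The equation
$LU=0$ implies that $U_r$ is a negative constant on the horizon. Hence
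$\epsilon^{-2}\dot U$ converges smoothly to a positive constant on compact
intervals of $v$. In $\dot U\dot U'\pa_U\pa_{U'}w$ only the double pole
survives this limit, and
\be
\Lb\,\Lb'w\;\longrightarrow\;-\frac1{4\pi(v-v'-i0)^2}
=\frac1{4\pi}\int_0^\infty\lambda\,e^{-i\lambda(v-v')}d\lambda
\ee
as distributions. This proves (\ref{ends}) at the horizon.

Now take a Schwartz function whose transform equals $1$ on $[-\Lambda,0]$,
decreases to $0$ on $[0,\delta]$ and vanishes beyond. For it the right side of
(\ref{ends}) is at most $C\delta^2$. Approximate it in the Schwartz topology by
compactly supported $\gamma$, and then let $\delta\to0$. For every $\Lambda>0$
we obtain
\be\label{noflux}
\lim_{r\to\infty}\nu_r^+([-\Lambda,0])=0,\qquad
\lim_{r\to M}\nu_r^-([-\Lambda,0])=0 .
\ee

These two conditions exclude nonpositive frequencies at every radius. In the
Hilbert space defined by $w_\infty$, let $|\Omega\rangle$ be the state vector
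and $E$ the generator of time translations. Let $P_I$ be the spectral
projection of $E$ on a compact interval $I\subset(-\infty,0]$. Since the
frequencies in $I$ are bounded, $y(r_*)=P_I\psi(t=0,r)|\Omega\rangle$ is a
smooth vector-valued function. It satisfies
\be
\pa_{r_*}^2y=(fQ-E^2)\,y,\qquad
\|y_\pm\|^2=\nu_r^\pm(I),\qquad y_\pm\equiv\tfrac12(iEy\pm\pa_{r_*}y).
\ee
The potential $fQ$ is positive and integrable in $r_*$.

For $I=[-\Lambda,-\delta]$, the quantity
\be
J=\big\||E|^{-1/2}y_+\big\|^2-\big\||E|^{-1/2}y_-\big\|^2
\ee
equals the Wronskian $\mathrm{Im}\langle y,\pa_{r_*}y\rangle$ up to sign, so it
is constant. The first limit in (\ref{noflux}) gives $J\le0$ and the second
gives $J\ge0$. Thus $J=0$, and both $y_+$ and $y_-$ tend to zero at infinity.
They obey
\be
\pa_{r_*}y_\pm=\pm iEy_\pm\pm\tfrac12 fQ\,(iE)^{-1}(y_++y_-),
\ee
and Gronwall's inequality forces $y\equiv0$.

For $I=\{0\}$, Eq.~(\ref{noflux}) says that $\pa_{r_*}y\to0$ at both ends. A
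nonzero real solution of $\pa_{r_*}^2y=fQy$ is strictly convex where it is
positive and strictly concave where it is negative. Its slope therefore stays
away from zero at one end at least. Applied to the real and imaginary parts of
each component, this again gives $y\equiv0$. The argument holds for every
harmonic, so $W_\infty$ is the Boulware two-point function.

We can now collect the results. We have shown that
$\langle B|T_{\mu\nu}|B\rangle=\Theta^\infty_{\mu\nu}$ for $r>M$. Hence
\emph{the Boulware stress tensor of the 4D extremal RN black hole extends
continuously to the future horizon in the regular coordinates (\ref{metric})}.
By time reversal the same holds on the past horizon. The $rr$ component in
these coordinates is the combination of static components examined numerically
in \cite{AHL,ABOPT}. So, in the coordinates $(t,r)$,
\be\label{boulware}
\lim_{r\to M^+}\frac{\langle B|T^r{}_r-T^t{}_t|B\rangle}{f}
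\quad\mbox{exists and is finite}.
\ee
Both the pole and the logarithm found in the approximations \cite{FZ} are
absent.

Combining (\ref{Theta}), (\ref{Thetalim}) and (\ref{Tcl}), we find that
\emph{for every collapse, as $v\to\infty$,}
\be\label{main}
\langle\inn|T_{\mu\nu}|\inn\rangle=\langle B|T_{\mu\nu}|B\rangle
+\frac{\cA}{M^2}\,\frac{\pa_\mu r\,\pa_\nu r}{\big[1+v(r-M)/2M^2\big]^4}
+O(v^{-1/2}),
\ee
\emph{uniformly for $M\le r\le R_0$, with $R_0$ arbitrarily large.} The static
and transient parts are separately bounded for all times. A radially falling
observer with Killing energy $e$ per unit mass crosses the horizon with
velocity $(2e)^{-1}\pa_v-e\,\pa_r$. At late times this observer measures the
Boulware energy density plus $e^2\cA/M^2$. The limits $v\to\infty$ and $r\to M$
commute if and only if $\cA=0$.

The second bound in (\ref{Kdecay}) gives $\pa_v\pa_r\Theta_{rr}=O(v^{-1/2})$ on
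the horizon, so $\pa_r\Theta_{rr}=O(v^{1/2})$. The radial derivative of
$T_{rr}[\Wcl]=2\,\pa_r\chi\,\pa_r\chi_0-\cA(\pa_r\chi_0)^2$ follows from
(\ref{C1}) and (\ref{C2}). Since $\pa_r$ is an affinely parametrized geodesic
field, $\nabla_rT_{rr}=\pa_rT_{rr}$, and
\be\label{growth}
\nabla_r\langle\inn|T_{rr}|\inn\rangle\Big|_{r=M}
=-\frac{2\cA}{M^4}\,v+O(v^{1/2}).
\ee
When $\cA\ne0$ this is an Aretakis instability with no classical seed, because
$\langle\inn|\vp|\inn\rangle=0$.

Let us verify that $\cA\neq0$ does occur. Start from any collapse and replace
$f$ in (\ref{metric}) by
\be
\tilde f=f+a(v)\,b(r)\,(r-M)^3 ,
\ee
where $a$ is smooth with compact support in $v>v_0$, and $b$ is a narrow cutoff
equal to $1$ near $r=M$. This is again a collapse, with a larger tube and a
later $v_0$. Equation (\ref{swave}) holds with $\tilde f$ in place of $f$. So
$\delta(r-M)$ is still a solution, (\ref{hH}) is unchanged, and the proof that
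$\chi$ in (\ref{key}) is smooth goes through. The pole term, however, is no
longer a solution, and $\Box W_H=0$ becomes
\be
r^2\Box\chi=\frac{a(v)}{16\pi^2M}\,\pa_r\big[r^2b(r)(r-M)\big].
\ee
At $r=M$ this reads $\pa_vH[\chi]=a/32\pi^2$. Before the deformation $\chi$ is
unchanged, so the charge of the new collapse is exactly
\be\label{shift}
\tilde{\cA}=\cA+\frac1{32\pi^2}\int a(v)\,dv .
\ee
The charge therefore takes every real value. Any collapse with $\cA=0$ acquires
a nonzero charge under an arbitrarily small, smooth, compactly supported change
of the metric. Here, as throughout, the geometry is prescribed: we impose no
energy condition in the tube, and we have not evaluated $\cA$ for a particular
matter model.

It is instructive to compare with the Polyakov theory. There, conservation and
the trace anomaly $\langle T^P\rangle=-f_{rr}/24\pi$ give, in any state regular
on the horizon,
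\be
\pa_v\langle T^P_{rr}\rangle\Big|_{r=M}=\frac{f_{rrr}(M)}{48\pi}
=-\frac1{4\pi M^3}.
\ee
The finite horizon value obtained in \cite{BFFFN} thus grows in magnitude
without bound. Linear growth of this kind has also been found in 2D at
degenerate inner horizons \cite{CDLV}. The difference from four dimensions lies
in Eq.~(\ref{key}). The singular static solution of the Polyakov theory is
$r_*$, which contains $\ln(r-M)$ as well as a pole, so the pole alone is not a
solution. With the potential in (\ref{wave}) treated exactly, the static
solution is the pure pole $1/(r-M)$ and the charge $\cA$ is conserved. The 4D
stress tensor consequently stays bounded, and the memory of the collapse
produces growth only in its transverse derivatives.

\end{document}
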